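\documentclass[10pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The Killing--Cartan classification in tensor categories\\ and the characters of the algebra $\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
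\noindent
Simple Lie algebras in symmetric tensor categories give characters of Vogel's algebra $\Lambda$.
We show that the classical list remains complete in this generality.
A central simple Lie algebra with nondegenerate Killing form and $x_3\neq 4t^3$ is a twisted form of
$sl(V)$, of $so(V)$, or of an exceptional Lie algebra or superalgebra, unless it lies over one of six
explicit points of Vogel's plane, which we leave open. No semisimplicity or growth condition is imposed
on the category. We also determine all characters of $\Lambda$ that do not kill $t(x_3-4t^3)$, except
over fourteen explicit points.
\end{abstract}

\section{Main Results}

Let $F(n)$ be the $\Q$-vector space of connected uni-trivalent graphs with $n$ numbered legs and at
least one trivalent vertex, modulo (AS) and (IHX); see \cite{BN}. Vogel's algebra $\Lambda$ is the
antisymmetric part of $F(3)$. It acts on $F(n)$ by insertion at a vertex. The triangle $t$ and the
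ladders $x_n$ generate a subalgebra $\Lambda_0$, and it is conjectured that $\Lambda_0=\Lambda$.

Every simple Lie superalgebra with an invariant metric gives a character of $\Lambda$. All of these are
specializations of the eight characters of \cite{Vo}, which belong to $sl$, $osp$, $D(2,1,a)$ and the five
exceptional Lie algebras. Vogel's universal Lie algebra \cite{Vo2} and Deligne's exceptional series
\cite{De1} both predict further simple Lie algebras in more general tensor categories. Which ones exist is
the question we address; see \cite{MS} for a recent discussion.

Let $t,\sigma_2,\sigma_3$ be the elementary symmetric functions of $\alpha,\beta,\gamma$, and put
\[
\omega=(t+\alpha)(t+\beta)(t+\gamma),\qquad c(X)=(X-\alpha)(X-\beta)(X-\gamma).
\]
Define $\ell_0=-\frac12$, $\ell_1=\frac32t$, $\ell_2=\frac12t^2$ and
\begin{equation}\label{rec}
\ell_{n+3}=t\,\ell_{n+2}-\sigma_2\,\ell_{n+1}+\sigma_3\,\ell_n-\sigma_3(2t)^n .
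\end{equation}
We use two known facts about $\Lambda_0$.
\begin{enumerate}
\item[(A)] \cite{Kn2,Vo} There is a surjective homomorphism
$\varphi:\Q[t]+\omega\,\Q[t,\sigma_2,\sigma_3]\to\Lambda_0$ with $\varphi(t)=t$ and
$\varphi(\ell_n)=x_n-\frac12t^n$.
\item[(B)] \cite{Vo} $\varphi(t\omega P)=0$, where $P$ is the product of the twelve linear forms obtained from
$\alpha+\beta$, $\alpha+2\beta$ and $2\alpha+2\beta-\gamma$ by permuting the variables.
\end{enumerate}
We also write $\omega$ for $\varphi(\omega)=\frac23(4t^3-x_3)$. A character $\Lambda\to\C$ with $\omega\ne0$
restricts on $\Lambda_0$ to evaluation at a unique unordered triple $(\alpha,\beta,\gamma)$, its
{\sl Vogel parameters}. A {\sl point} is a triple up to order and scale.

\begin{definition}
A {\sl tensor category} is an essentially small $\C$-linear abelian rigid symmetric monoidal category with
$\End(\one)=\C$.

A {\sl base category} is a $\C$-linear symmetric monoidal Grothendieck category in which $\otimes$
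preserves colimits and $\Hom(\one,-)$ preserves filtered colimits. We pass to $\mathbf Z/2$-graded objects,
so that there is an odd line $\Pi$. A tensor category embeds in a base category by ind-completion. Any small
$\C$-linear symmetric monoidal category embeds in one by taking presheaves.

A statement holds {\sl locally} if it holds for modules over some commutative algebra $R\neq0$ in the base
category. For a tensor category, $R\otimes-$ is exact and faithful, so locally isomorphic objects are twisted
forms of each other.
\end{definition}

\begin{definition}
Lie algebras in a category are assumed to be dualizable. We call $L\ne0$ {\sl central simple} if the unital
associative algebra generated by $\ad L$ is all of $L\otimes L^*$. The {\sl standard} Lie algebras are
\begin{itemize}
\item $sl(V)$, where $V$ is a dualizable object of invertible dimension;
\item $so(V)$, where $V$ is a dualizable object with a nondegenerate symmetric form (this includes $sp$ and $osp$);
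\item $G_2,F_4,E_6,E_7,E_8$ and the superalgebras $G(3)$, $F(4)$, $D(2,1,a)$.
\end{itemize}
\end{definition}

If $L$ is central simple with nondegenerate Killing form, then its module endomorphisms are scalars.
Hence $\Lambda$ acts on its bracket through a character.

\begin{theorem}\label{main}
Let $L$ be a central simple Lie algebra in a tensor category, with nondegenerate Killing form and
$\omega\neq0$. Then $L$ is locally isomorphic to a standard Lie algebra, unless its Vogel parameters form
one of the six points
\[
(2,3,10),\quad(2,5,14),\quad(3,4,14),\quad(3,5,16),\quad(4,5,18),\quad(5,6,22).
\]
\end{theorem}

At these points $L$ would have dimension $-252$, $-296$, $-247$, $-258$, $-245$, $-244$, respectively.

Theorem \ref{main} comes from a statement that needs neither an abelian rigid category nor a nondegenerate
Killing form. Let $L$ be a metric Lie algebra with Casimir tensor $\sum b_i\otimes b^i$. Identify
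$L\otimes L$ with $L\otimes L^*$, and define operators on $S^2L$ by
\[
\Psi(x\otimes y)=-\sum[b_i,x]\otimes[b^i,y],\qquad K(A)=\tr(A)\cdot1 .
\]
We say that $L$ satisfies {\sl Vogel's relation} with parameters $\alpha,\beta,\gamma\in\C$ if
\begin{equation}\label{V}
\sum\ad b_i\,\ad b^i=2t\qquad\text{and}\qquad c(\Psi)+\sigma_3K=0 .
\end{equation}
The twelve points $(a,b,2a+2b)$ with coprime integers $1\le a\le b\le6$ are called {\sl residual}.

\begin{theorem}\label{plane}
Let $L$ be a nonabelian metric Lie algebra in a base category. Suppose that it satisfies Vogel's relation
at a point that has $\sigma_3\neq0$ and is not residual. Then $L$ is locally isomorphic to a standard Lie algebra
with nonzero bracket.
\end{theorem}

\begin{theorem}\label{chars}
Let $\chi:\Lambda\to\C$ be a character with $\chi(t\omega)\neq0$ whose Vogel parameters are not $(0,0,1)$,
$(0,1,2)$ or residual. Then $\chi$ is a specialization of one of Vogel's eight characters.
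\end{theorem}

\begin{corollary}\label{exc}
In a tensor category, a nonzero metric Lie algebra that satisfies Vogel's relation with the parameters of an
exceptional Lie algebra $\g$ is a twisted form of $\g$. In no base category does a nonzero metric Lie algebra satisfy
it with the parameters $(-2,10,16)$ of $E_{7\frac12}$ \cite{LM2}.
\end{corollary}

\begin{corollary}\label{nil}
Let $\Delta\in t\omega\,\Q[t,\sigma_2,\sigma_3]$ be homogeneous and vanish at the fourteen points excluded in
Theorem \ref{chars}. Then for every $\lambda\in\Lambda$, the product $\varphi(\Delta)\lambda$ is the sum of an
element of $\Lambda_0$ and a nilpotent element.
\end{corollary}

\begin{remark}
We know of no Lie algebra at a residual point, but our method cannot rule one out there.
Algebras with $t\omega=0$ are covered only when Theorem \ref{plane} applies to them.
Characters do not see nilpotent elements, so the conjecture $\Lambda_0=\Lambda$ remains open.
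\end{remark}

\begin{remark}
For categories of moderate growth, Theorem \ref{main} follows from the theorems of Deligne \cite{De2} and Kac
\cite{Kac}. Harman and Kalinov \cite{HK} classified the simple Lie algebras in the particular category
$\mathrm{Rep}(S_t)$. Computations of D.~Thurston and Westbury show that lower rows of the magic square do not
form series; see \cite{We}. Mkrtchyan \cite{Mk} studied Diophantine conditions on Vogel's parameters similar to
those of Section \ref{impl}.

Section \ref{cubic} rests on Kneissler's ladder relation \cite{Kn1,Kn2}, and Lemma \ref{rot} is a form of the
recursion behind his $Q$-relations. The operator of Section \ref{cone} is modelled on that of Astashkevich and
Brylinski \cite{AB}, and we evaluate its trace with the dimension formula of Landsberg and Manivel \cite{LM1}.
Section \ref{extr} combines Deligne's splitting technique with arguments from the theory of root-graded Lie
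algebras \cite{BM,ABG}.
\end{remark}

\section{The cubic relation}\label{cubic}

We compute with generic elements, that is, morphisms $\one\to L\otimes R$. The algebra $R=SL$ of polynomial
functions on $L$ carries a universal one, so polynomial identities between generic elements are identities
between morphisms. Put $x\odot y=\frac12(x\otimes y+y\otimes x)$. As operators on $L$,
\[
\Psi(x\otimes y)=\ad x\,\ad y,\qquad \Psi(A)=\sum\ad b_i\,A\,\ad b^i .
\]
On an invariant tensor, let $\Psi_{ij}$ denote $\Psi$ applied to the legs $i,j$; we call it a {\sl rung}.
Invariance gives
\begin{equation}\label{sum}
\sum\nolimits_{j\neq i}\Psi_{ij}=2t\qquad\text{for every leg } i.
\end{equation}

In this section $\Lambda_0$ acts on $L$ by evaluation at $(\alpha,\beta,\gamma)$, and $\sum\ad b_i\ad b^i=2t$.
A {\sl ladder operator} is a linear combination $G$ of $K$ and the powers of $\Psi$ on $S^2L$. It has three
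contractions $G^\sharp$, $\ell(G)$, $\tau(G)$, defined by
\begin{align*}
(G(x\odot y),\,x\odot y)&=(G^\sharp(x\otimes x),\,y\otimes y),\\
\textstyle\sum(G(y\odot b_i),\,z\odot[b^i,w])&=\ell(G)\,(z,[y,w]),\\
\textstyle\sum(G(y\odot b_i),\,z\odot b^i)&=\tau(G)\,(y,z).
\end{align*}
For $G=\Psi^n$ the second diagram is $x_n-\frac12t^n$. So $\ell(\Psi^n)=\ell_n$. Directly from the definitions,
$\ell(K)=\tau(K)=1$ and $\tau(\Psi G)=2t\,\ell(G)$.

\begin{lemma}\label{rot}
We have $1^\sharp=\frac12(1+K)$, $K^\sharp=1$ and
\begin{equation}\label{R}
(\Psi G)^\sharp=(2t-\Psi)\big(G^\sharp-\tfrac12G\big)+\ell(G)\,\Psi .
\end{equation}
If $\ell(G)=0$ and $\Psi G^\sharp=0$, then every rung joining the two pairs of legs of $G$ kills $G$.
\end{lemma}

\begin{proof}
The first two formulas are immediate. Let $G_j$ be $G$ viewed as a $4$-tensor in which leg $1$ is paired with
leg $j$. Then $G=G_2$ and $2G^\sharp=G_3+G_4$. The difference $G_3-G_4$ is skew in the legs $1,2$, and on skew
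tensors $\Psi$ factors through the bracket. Hence $\Psi_{12}G_3\equiv\Psi_{12}G_4$, where $\equiv$ means equality up
to $\ell(G)$ times a fixed combination of trees. This proves the last assertion.

In the same way $\Psi_{13}G_4\equiv\Psi_{13}G_2$ and $\Psi_{14}G_3\equiv\Psi_{14}G_2$. So (\ref{sum}) gives
\[
\Psi_{13}G_3+\Psi_{14}G_4=(2t-\Psi_{12})(G_3+G_4)-\Psi_{14}G_3-\Psi_{13}G_4
\equiv(2t-\Psi_{12})(G_3+G_4-G_2).
\]
The omitted combination of trees is symmetric in the legs $1,2$, so it is a fixed multiple of $\Psi$.
The case $G=K$ determines the factor.
\end{proof}

Put $\cc=c(\Psi)+\sigma_3K$ and $E=\Psi\cc$. We write $E=\sum z\otimes z'$, with $z,z'$ symmetric operators
on $L$, and omit this summation sign below.

\begin{proposition}\label{path}
Let $t\omega\neq0$. Then $2t\,\cc=E-E^\sharp$, $\Psi E=2tE$, and $z\,\ad a_1\cdots\ad a_n\,z'=0$ for all $n\ge0$.
In particular, if $L$ is central simple, then it satisfies Vogel's relation.
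\end{proposition}

\begin{proof}
The recursion (\ref{rec}) says that $\ell(\Psi^n\cc)=0$ for all $n$. Put
$\tilde\cc=\Psi(\Psi-2t)\cc=\Psi(\Psi-2t)c(\Psi)$. From (\ref{R}) we get $\Psi^\sharp=-\frac12\Psi$ and
$(\Psi^3-t\Psi^2)^\sharp=-\frac12(\Psi^3-t\Psi^2)$, and then in turn
\begin{equation}\label{tower}
\cc^\sharp=-\tfrac12\cc,\qquad E^\sharp=(\Psi-2t)\cc,\qquad
\tilde\cc^\sharp=-\tfrac12\tilde\cc,\qquad(\Psi\tilde\cc)^\sharp=(\Psi-2t)\tilde\cc .
\end{equation}
The second formula gives $2t\,\cc=E-E^\sharp$.

We next show that $\tilde\cc=0$. Write $A\circ B=AB+BA$ for $A,B\in S^2L$. Kneissler's relation in $F(6)$,
equation (1) of \cite{Kn2} and (39) of \cite{Kn1}, is a linear relation between the maps
$A\otimes B\mapsto\Psi^rA\circ\Psi^sB-\Psi^sA\circ\Psi^rB$. After collecting terms it reads
\[
gA\circ g'B=g'A\circ gB,\qquad g=\Psi(\Psi-2t)(\Psi+t),\quad g'=\Psi(\Psi-2t)(g-\omega).
\]
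Since $\tilde\cc=g'+(\sigma_2+2t^2)g$, we may replace $g'$ by $\tilde\cc$.

Let $\sum D_a\otimes D^a$ be the Casimir tensor of $S^2L$. Then $\sum(A\circ GD_a)\circ D^a=2J(G)A$, where
$J(G)=\tau(G)+G^\sharp$. Taking $B=\Psi^jD_a$ gives $J(\Psi^j\tilde\cc)\,g=J(\Psi^jg)\,\tilde\cc$ for $j=0,1$. By (\ref{R}),
\[
J(\Psi G)-(2t-\Psi)J(G)=\ell(G)(2t+\Psi)-(2t-\Psi)\big(\tau(G)+\tfrac12G\big).
\]
Here $\ell(\tilde\cc)=\tau(\tilde\cc)=\tau(g)=0$ and $\ell(g)=-\frac32\omega$. The terms in $g\tilde\cc$ cancel,
leaving $\omega(\Psi+2t)\tilde\cc=0$. Applying $\sharp$ and (\ref{tower}) gives $(\Psi-3t)\tilde\cc=0$ as well.
Hence $\tilde\cc=0$.

It follows that $\Psi E=2tE$ and $\Psi E^\sharp=0$. By Lemma \ref{rot}, rungs joining the two pairs of legs
kill $E$. Consider
\[
\Phi_n(a_1,\dots,a_n;y,w)=(y,\;z\ad a_1\cdots\ad a_n\,z'w).
\]
We have just shown that $\Phi_2=0$ and $\Psi_{yw}\Phi_n=0$. Contracting $\Phi_2$ with the Casimir tensor or with
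the bracket gives $\Phi_0=\Phi_1=0$, because $t\neq0$. Put $p=z'w$. If $\Phi_m=0$, then
$\tr(z\ad a_1\cdots\ad a_{m-1}\ad p\cdot B)=0$ for every operator $B$. Moreover
\begin{equation}\label{rung}
\Psi_{a_ny}\Phi_n=-\tr(z\ad a_1\cdots\ad a_{n-1}\,\ad p\,\ad a_n\,\ad y).
\end{equation}

Let $n=3$. The tensor $\Phi=\Phi_3$ is symmetric in the legs $1,2,3$ and skew in the legs $4,5$. Since
$\Phi_1=\Phi_2=0$, we may replace $\ad a_1\ad a_2\ad p$ in (\ref{rung}) by $\ad q$, where $q=[a_1,[a_2,p]]$.
For skew operators $X,Y,Z$, transposition gives
\[
2\tr(zXYZ)=\tr\big(z([X,Y]Z+Y[X,Z]+[Y,Z]X)\big).
\]
Also $\tr(z\ad x\ad y)=2t(zx,y)$, because $\Psi E=2tE$. Hence
\[
\Psi_{34}\Phi=-t\big((z[q,a_3],y)+(za_3,[q,y])+(z[a_3,y],q)\big)=t\,(1+(34))\,\Phi .
\]
By symmetry $\Psi_{ij}\Phi=t(1+(ij))\Phi$ whenever $i\le3<j$.

Put $\pi_i=(i4)+(i5)$. At the legs $4$ and $5$, relation (\ref{sum}) gives $(\pi_1+\pi_2+\pi_3)\Phi=-2\Phi$.
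At leg $1$ it gives $(\Psi_{12}+\Psi_{13})\Phi=-t\pi_1\Phi$, and similarly at the legs $2$ and $3$. Therefore
\[
\Psi_{12}\Phi=t(1+\pi_3)\Phi .
\]
On tensors skew in $4,5$, the operator $\pi_3$ is diagonalizable with eigenvalues $1$ and $-2$, and it commutes
with $\Psi_{12}$. On the $(-2)$-component of $\Phi$ we would have $\Psi_{12}=-t$, so $\tilde\cc$ would act by
$-3t^2\omega\neq0$. Thus that component is zero and $\pi_3\Phi=\Phi$. Likewise $\pi_1\Phi=\pi_2\Phi=\Phi$.
So $3\Phi=-2\Phi$, and $\Phi_3=0$.

Let $n\geq4$. By induction $\Phi_n$ is symmetric in the $a_i$. The transpose of the trace in (\ref{rung}) begins
with $z\ad y\ad a_n\ad p$, so it vanishes because $\Phi_3=0$. Hence all rungs at the leg $y$ kill $\Phi_n$, and
(\ref{sum}) gives $\Phi_n=0$.

If $L$ is central simple, then $zBz'=0$ for all $B\in L\otimes L^*$. So $E=0$ and $\cc=0$.
\end{proof}

\section{The minimal cone}\label{cone}

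From now on $L$ satisfies (\ref{V}) with $\sigma_3\neq0$. Applying $\ell$ to $\Psi^n\cc=0$ gives (\ref{rec}),
so $\Lambda_0$ acts by evaluation at $(\alpha,\beta,\gamma)$. Applying $\cc$ to $1\in S^2L$ gives
\begin{equation}\label{dim}
\sigma_3\dim L=-c(2t)\qquad\text{on } L.
\end{equation}
Single out one parameter $\alpha\neq2t$, and scale the metric so that $\alpha=-2$.

Let $\OO=\bigoplus\OO_k$ be the quotient of the symmetric algebra of $L$ by the ideal generated by
$(\Psi+2)S^2L$. Its tautological element $e\in L\otimes\OO_1$ satisfies $\Psi(e\otimes e)=-2\,e\otimes e$. This means
\begin{equation}\label{ext}
[e,[e,y]]=-2(e,y)\,e ,
\end{equation}
and taking the trace gives $(e,e)=0$. For a simple complex Lie algebra, $\OO$ is the ring of functions on the
closure of the minimal nilpotent orbit. Our aim is a criterion for all $\OO_k$ to be nonzero.

Let $\xi$ be the action of $L$ on $\OO$. The Casimir operator acts on $\OO_k$ by $C_k=2k(t+k-1)$. We regard
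$W_k=\OO_k\otimes L$ as a space of $L$-valued functions of $e$. Define $L$-equivariant maps
\begin{align*}
M&:W_k\to\OO_{k+1},& M(F)&=(F,e),\\
\delta&:\OO_k\to W_k,& \delta(a)&=\textstyle\sum\xi(b_i)a\otimes b^i,\\
S,T&:W_k\to W_k,& S(a\otimes y)&=\delta(\xi(y)a),\qquad T=\textstyle\sum\xi(b_i)\otimes\ad b^i .
\end{align*}
The Casimir operator of $W_k$ is $C_k+2t+2T$. So $T$ preserves submodules and induces $2k$ on the quotient
$\OO_{k+1}$. It equals $-t$ on $\delta\OO_k$ and $-(2t+2k-2)$ on $\OO_{k-1}e$. Also $M\delta=0$ and $S\delta=C_k\delta$.
For $k\geq1$ put
\begin{align*}
Q_k(T)&=(T-k+1)(T+\beta)(T+\gamma)(T+t+k)(T+2t+2k-2),\\
q_k&=2(t+3k)(t+2k+1)(t+k-1)(2t+2k-\beta)(2t+2k-\gamma).
\end{align*}

\begin{proposition}\label{X}
The operator $X_k=(C_k-S)\,Q_k(T)$ kills $\ker M$. Its partial trace over $L$ is the scalar $C_kq_k$ on $\OO_k$.
\end{proposition}

\begin{proof}
Let $f$ be a generic element, $s=(e,f)$ and $h=[e,f]$. The power $s^k$ represents the projection
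$S^kL\to\OO_k$, so identities may be tested on it. Leibniz' rule gives, for $A\in S^2L$,
\begin{equation}\label{T}
T(s^mF)=s^m\,TF-m\,s^{m-1}[h,F],\qquad T(Ae)=-\Psi(A)e .
\end{equation}

{\it The kernel.} Let $N\subset\bigoplus W_k$ be the $\OO$-submodule generated by the functions $Ae$ with
$A\in(\Psi+2)S^2L$. It contains $e$, because $2t\ne-2$. It also contains
\[
n(y,z)=[y,[z,e]]+[z,[y,e]]+2(z,e)y+2(y,e)z
\]
for all $y,z\in L\otimes\OO$. The gradient is a well-defined map $d:\OO_{k+1}\to W_k/N$. We have $[e,N]=0$, since
$([e,Ae],w)=(A,e\odot[w,e])$ and $\Psi+2$ kills $e\odot[w,e]$.

Apply (\ref{ext}) to $y$, $z$ and $[y,z]$. This gives
\[
n(y,[e,z])=-3\big((e,z)[e,y]-(e,y)[e,z]\big)-(e,[y,z])\,e .
\]
So $(e,z)[y,e]\equiv(e,y)[z,e]$ modulo $N$. Since $\delta$ is a derivation that sends $(z,e)$ to $[z,e]$, we get
\[
S(s^ky)=-k\,\delta\big(s^{k-1}([f,y],e)\big)\equiv-k^2s^{k-1}[[f,y],e].
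\]
On the other hand, (\ref{T}) and $n(f,y)\equiv0$ give
\[
T(s^ky)\equiv k\,s^ky+k\,s^{k-1}(y,e)f+\tfrac k2\,s^{k-1}[[f,y],e].
\]
Together these say
\begin{equation}\label{key}
T-k+1+\tfrac1{2k}S\;\equiv\;d\,M\pmod N .
\end{equation}

Let $B=[e,W_{k-1}]\subset W_k$. For $A\in(\Psi+2)S^2L$ we have $[h,Ae]=[e,[f,Ae]]$. So (\ref{T}) shows that
$T(s^{k-1}Ae)\equiv-s^{k-1}\Psi(A)e$ modulo $B$. By (\ref{V}), the operator $(T+\beta)(T+\gamma)$ maps $N$ into $B+\OO e$.

Comparing Casimir operators gives $(T+t+k)[e,F]=[e,(T-k+2)F]$ for $F\in W_{k-1}$. We have
$[e,da]=-\delta a$ and $[e,\delta a]\in\OO e$. So (\ref{key}) in degree $k-1$ shows that $T+t+k$ maps $B$ into
$\delta\OO+\OO e$. For $k=1$ this holds because $B=\delta\OO_1$.

We now have, in degree $k$, a chain of maps
\[
\ker M\xrightarrow{T-k+1+\frac S{2k}}N\xrightarrow{(T+\beta)(T+\gamma)}B+\OO e
\xrightarrow{T+t+k}\delta\OO+\OO e\xrightarrow{T+2t+2k-2}\delta\OO\xrightarrow{C_k-S}0 .
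\]
Its composite is $X_k$, since $S$ commutes with $T$ and $(C_k-S)S=0$.

{\it The trace is a scalar.} We have $\tr_LS=C_k$ and $TS=-tS$. Hence
\[
\tr_LX_k=C_k\,q_k',\qquad q'_k=\tr_LQ_k(T)-Q_k(-t).
\]
Call a scalar {\sl universal} if, before the normalization $\alpha=-2$, it is a homogeneous polynomial in
$\alpha,\beta,\gamma$ whose coefficients depend only on $k$. We claim that $q'_k$ is universal of degree $5$.

Before normalization, the constant term of $Q_k$ is divisible by $\sigma_3$. So its contribution is universal by
(\ref{dim}). Next, $\tr_LT=0$. For $2\le j\le5$, the operator $\tr_LT^j$ is the action of a connected diagram
of degree $j$ attached to a line. The spaces of such diagrams have dimensions $1,1,2,3$ \cite{BN}. They are spanned by
$t^iw_2$, $x_3w_2$, $w_4$ and $tw_4$, where $w_j$ is the symmetrized wheel with $j$ legs. The wheel $w_2$ acts by $2tC_k$,
so only $w_4$ remains.

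As an operator on $S^2L$, the symmetric tensor $\tr(\ad x)^4$ is $H=\Psi^2-\frac t3\Psi$. This follows from
$\tr(\ad[x,y])^2=2t([x,y],[x,y])$. Expand $\xi(x)^4s^k$ by Leibniz' rule and contract with $H$. There is one term for each
partition of $4$. Up to a power of $s$ and an integer factor depending on $k$, the terms are
\begin{gather*}
\textstyle\sum(H\Psi^2(e\odot b_i),f\odot b^i),\qquad\sum(H\Psi(h\odot b_i),e\odot[b^i,f]),\\
(H\Psi^2(e\odot f),e\odot f),\qquad(H\Psi(e\odot f),h\otimes h),\qquad(H(h\otimes h),h\otimes h).
\end{gather*}
Each of them is a universal multiple of a power of $s$, for the following reasons.

The first two are evaluated by $\tau$ and $\ell$, with $(h,h)=2s^2$. For a polynomial $G$ in $\Psi$, Lemma \ref{rot}
shows that
\[
(G(e\odot y),e\odot z)=(G^\sharp(e\otimes e),y\odot z)
\]
is a universal multiple of $(e,y)(e,z)$. This settles the third term. Finally put $p=[f,[f,e]]$. Then
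$h\otimes h+e\odot p=\frac12(\ad f)^2(e\otimes e)$ is killed by $\Psi+2$. Substituting this for $h\otimes h$, once or
twice, reduces the last two terms to the previous case, because $(e,h)=0$ and $(e,p)=-2s^2$. The claim follows.

{\it Its value.} Take for $L$ a classical simple Lie algebra of large rank, with highest root $\theta$. By Kostant's
theorem on the quadrics containing a highest weight orbit, $\OO_k$ is the simple module of highest weight $k\theta$.
The formula of \cite{LM1} states that
\[
\frac{\dim\OO_{k+1}}{\dim\OO_k}=
\frac{(t+2k+1)(t+k-1)(2t+2k-\beta)(2t+2k-\gamma)}{(t+2k-1)(k+1)(2k+\beta)(2k+\gamma)} .
\]
Since $X_k$ kills $\ker M$, taking its full trace gives $q'_k\dim\OO_k=Q_k(2k)\dim\OO_{k+1}$. So $q'_k=q_k$ for these
algebras. Their parameters are Zariski dense in the six lines $\beta\in\{1,2,4\}$, $\gamma\in\{1,2,4\}$. A polynomial
in $\beta,\gamma$ of degree at most $5$ that vanishes on six lines is zero. Hence $q'_k=q_k$ in general.
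\end{proof}

\begin{corollary}\label{stop}
If $k\geq1$, $\OO_k\neq0$ and $\OO_{k+1}=0$, then
\[
2t\in\{(k-1)\alpha,\;(2k+1)\alpha,\;3k\alpha\}\qquad\text{or}\qquad k\alpha\in\{2t-\beta,\;2t-\gamma\}.
\]
\end{corollary}

\begin{proof}
In this case $\ker M=W_k$. So $X_k=0$ and $C_kq_k=0$.
\end{proof}

\section{Lie algebras with an extremal element}\label{extr}

\begin{proposition}\label{std}
If $\OO_k\neq0$ for all $k$, then $L$ is locally isomorphic to a standard Lie algebra with nonzero bracket.
\end{proposition}

We shall extend the base algebra $R$ several times, and we write $\one$ for it. By Zorn's lemma every nonzero algebra has a
quotient with no nontrivial ideals, so we always take $R$ to be of this kind. Then $\mathbf F=\Hom(\one,R)$ is a field and
$\Hom(\Pi,R)=0$. We adjoin finite extensions of $\mathbf F$ whenever they are needed. The space $\LL=\Hom(\one,L)$ is an
ordinary Lie algebra over $\mathbf F$, possibly of infinite dimension.

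\begin{lemma}[cf.\ \cite{De2}]\label{split}
Let $V$ be dualizable. If $S^nV\neq0$ for all $n$, then locally $\one$ is a direct summand of $V$.
Moreover, either $V$ is locally isomorphic to some $\one^p\oplus\Pi^q$, or for every $p$ it locally has a direct
summand $\one^p$.
\end{lemma}

\begin{proof}
The pairing of the generic vector with the generic covector is not nilpotent in $SV\otimes SV^*$, so it can be inverted.
This proves the first assertion. For the second, split off copies of $\one$ as long as possible. If this stops, some
$S^n$ kills the complement, and fewer than $n$ copies of $\Pi$ can be split off from it. What remains is killed by a
symmetric and by an exterior power. So a tensor power of it is zero, and being dualizable it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{std}]
{\it Step 1: a grading.} The element $s=(e,f)$ is not nilpotent, so locally we may assume $s=1$. Then $[h,e]=2e$
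and $(\ad e)^3=0$. The usual filtration of $\ker\ad e$ by the images of the powers of $\ad e$ shows that
$\ad h\,(\ad h-1)(\ad h-2)$ vanishes on $\ker\ad e$. So, as in Morozov's lemma, we can change $f$ by an element of
$\ker\ad e$ to make $e,h,f$ an $sl_2$-triple.

Since $(\ad e)^3=0$, the eigenspaces of $\ad h$ give a grading $L=L_{-2}\oplus\dots\oplus L_2$. By (\ref{ext}),
$L_2=\one e$. Hence $L_0=\one h\oplus L'$, where $L'$ is the centralizer of the triple.

For $x\in L'$, the operator $\Psi(x\odot e)=\ad x\ad e$ is determined by $\ad x|_{L_1}$. By (\ref{V}) it determines
$x\odot e$, and so it determines $x$. Thus
\begin{equation}\label{faith}
L'\to L_1\otimes L_1^*\ \text{ has a left inverse.}
\end{equation}

{\it Step 2: the finite case.} Suppose that locally $L_1\cong\one^p\oplus\Pi^q$. By (\ref{faith}), $L$ comes from a
finite-dimensional metric Lie superalgebra over $\mathbf F$. Let $I$ be an ideal of it, $x\in I$ and $y\in I^\perp$. Then $\Psi$ and
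$K$ kill $x\odot y$, so $x\odot y=0$ by (\ref{V}). Hence $I=0$ or $I^\perp=0$, and the superalgebra is simple.

By \cite{Kac} it is standard, or $psl(n|n)$, or Hamiltonian. The last two have $t=0$ and superdimension $-2$. But for $t=0$,
equation (\ref{dim}) gives $\dim L=1$. So it is standard.

By Lemma \ref{split} we may assume from now on that $L_1$ has a direct summand $\one^p$ with $p$ as large as we like.

{\it Step 3: finite-dimensional subalgebras.} An element $x\in\LL$ is {\sl extremal} if $[x,[x,\LL]]\subset\mathbf Fx$.
In characteristic $0$, a Lie algebra generated by finitely many extremal elements is finite-dimensional \cite{CSUW}.
The elements $e$, $f$ and $\exp(\ad w)e$ with $w\in\LL_{-1}$ are extremal. The component of $\exp(\ad w)e$ in degree $1$
is $[w,e]$. So $e$, $f$ and any finite subset of $\LL_1$ generate a finite-dimensional subalgebra $\g$.

Let $\mathfrak r$ be the radical of $\g$, and choose a Levi subalgebra containing the triple. Since $\LL_2=\mathbf Fe$, the
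triple lies in one simple factor $\s$, and $\g_1=\s_1\oplus\mathfrak r_1$. We have
$[\mathfrak r_1,\g_1]\subset\mathfrak r\cap\mathbf Fe=0$. Pairing with $f$ gives
\begin{equation}\label{rad}
(\mathfrak r_1,\g_{-1})=0 .
\end{equation}
The element $e$ is extremal in $\s$, so it is a long root vector.

The annihilator of $L$ in $U(\s)$ contains the cubes of all conjugates of $e$, and these conjugates span $\s$. So the
annihilator has finite codimension. Hence $L$ is a finite sum of finite-dimensional simple $\s$-modules tensored with
multiplicity objects. On $\s^\perp\subset L$, the eigenvalues of $h$ lie in $\{0,\pm1\}$.

Choose $\g$ to contain $p$ vectors of $\LL_1$ and dual vectors of $\LL_{-1}$. Then $\dim\s_1\geq p$ by (\ref{rad}), so
$\s$ is classical of large rank. Using $sp_{18}\subset sl_{18}\subset so_{36}$, we find a subalgebra $sp(N)$ with
$\dim N=18$ in which our triple belongs to a long root. Let $h=h_1,\dots,h_9$ be the coroots of nine commuting
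long root triples.

{\it Step 4: the weights.} The weights of $sp(N)^\perp$ with respect to $h_1,\dots,h_9$ have entries $0,\pm1$. They are
invariant under signed permutations. Let $j$ be the largest number of nonzero entries. We claim that $j\le2$.

Suppose that $j\geq3$. Let $\mu,\nu$ be weights with $j$ nonzero entries such that $L_{\mu\pm\nu}=0$. For
$x\in L_\mu$ and $x'\in L_{-\mu}$ we have
\[
[x,x']=\tfrac12(x,x')\textstyle\sum\mu_ih_i+z ,
\]
where $z$ commutes with all nine triples. By the Jacobi identity $[x,x']$ kills $L_\nu$. So $z$ acts on $L_\nu$ by
$-\frac12(x,x')\,\mu\cdot\nu$. It acts by the same scalar on $L_{\nu'}$ whenever $\nu'$ differs from $\nu$ only by signs.
If also $L_{\mu\pm\nu'}=0$, it follows that $\mu\cdot\nu=\mu\cdot\nu'$, because
$L_\mu\otimes L_{\nu'}\cong L_\mu^{\otimes2}\ne0$.

For $j\in\{3,4\}$, take $\nu,\nu'$ whose common support meets that of $\mu$ in one place, with opposite signs there.
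For $j\geq5$, obtain $\nu$ and $\nu'$ from $\mu$ by changing two and three signs, respectively. In both cases none of
$\mu\pm\nu$, $\mu\pm\nu'$ is a weight, and $\mu\cdot\nu\ne\mu\cdot\nu'$. This contradiction proves the claim. Therefore
\[
L=sp(N)\;\oplus\;N_2\otimes U\;\oplus\;N\otimes U'\;\oplus\;U'',
\]
where $N_2$ is the space of traceless self-adjoint operators on $N$.

{\it Step 5: locally $U\cong\one^r$.} By equivariance, for $a,b\in N_2$,
\[
[a\otimes u,\,b\otimes v]=\langle u,v\rangle\,[a,b]+(ab+ba)_0\otimes(u\times v)+\tr(ab)\,D(u,v).
\]
Here the index $0$ denotes the traceless part, $\langle\,,\rangle$ is symmetric and nondegenerate, and $\times$ is skew.
Make $A=\one\oplus U$ a unital algebra by setting $uv=\langle u,v\rangle+u\times v$.

Let $E_{ij}$ be the matrix units of one half of a Lagrangian splitting of $N$, and $E_{ij}^*$ their adjoints. For $i\ne j$ put
\[
E_{ij}(r+u)=r\,(E_{ij}-E_{ij}^*)+(E_{ij}+E_{ij}^*)\otimes u .
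\]
For distinct indices we have $[E_{ij}(x),E_{jk}(y)]=E_{ik}(xy)$ and $[E_{ij}(x),E_{kl}(y)]=0$. So the Jacobi identity makes
$A$ associative.

Suppose that $U$ locally had a summand $\Pi$. Then there would be odd elements $u,v$ of $A$ with $uv-vu=1$. They
would generate a Weyl algebra, in which $uv$ is transcendental. But every even element of $A$ is quadratic over
$\mathbf F$. So there is no such summand. By Lemma \ref{split} applied to $\Pi U$, an exterior power of $U$ vanishes. By the same
lemma, locally $U\cong\one^r$.

Now repeat Step 3 with $\g$ containing $sp(N)\oplus N_2\otimes\mathbf F^r$ and with $\s\supset sp(N)$. By (\ref{rad}) the radical
contains no copy of $N_2$, so all copies lie in $\s$. Hence every weight of $\s^\perp$ has at most one nonzero entry.

The algebra $\s$ has rank at least $9$, so it is classical. Let $V_0$ be its natural module. On $V_0$ the element $e$ has
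square zero, and its rank is $1$ in types $A,C$ and $2$ in types $B,D$. So $V_0$ consists of that many copies of $N$ and a trivial
$sp(N)$-module. The nontrivial simple $\s$-modules on which $h$ has eigenvalues $0,\pm1$ are the fundamental modules in
types $A,C$, and the vector and spin modules in types $B,D$. Apart from $V_0$ and $V_0^*$, each of them has a weight with at least two
nonzero entries. So only $V_0$, $V_0^*$ and the trivial module occur in $\s^\perp$.

{\it Step 6: identification.} In types $B,C,D$ write $\s=so(V_0)$, taking $V_0$ odd in type $C$. With a new
multiplicity object $U$, we have $L=\s\oplus V_0\otimes U\oplus Z$. There is a nondegenerate symmetric form on $U$ with
\[
[n\otimes u,\,n'\otimes u']=(u,u')\,n\wedge n'+(n,n')\,\mu(u,u'),
\]
where $\mu$ takes values in $Z$ and $(n\wedge n')n''=(n',n'')n-(n,n'')n'$. In the Jacobi identity for three elements
$n_i\otimes u_i$, the coefficient of $(n_1,n_2)n_3$ gives
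\[
\mu(u_1,u_2)u_3=(u_2,u_3)u_1-(u_1,u_3)u_2 .
\]
So $Z\to so(U)$ is onto. It is injective by (\ref{faith}). Hence $L\cong so(V_0\oplus U)$.

In type $A$ we have $L=\s\oplus V_0\otimes U^*\oplus V_0^*\otimes U\oplus Z$. The two middle summands are abelian, and
\[
[n\otimes\phi,\,\nu\otimes u]=\phi(u)\,(n\otimes\nu)_0+\nu(n)\,\mu(\phi,u).
\]
With $m=\dim V_0$, the Jacobi identity gives
\[
\mu(\phi,u)\phi'=\phi'(u)\,\phi+\tfrac1m\,\phi(u)\,\phi' .
\]
These are the formulas that hold in $sl(V_0\oplus U)$. By (\ref{faith}) the action $Z\to U\otimes U^*$ is a split injection. By
invariance of the metric, $\mu$ is a nonzero multiple of its transpose, so $\mu$ is onto. Thus $Z$ is the image of the map
$B\mapsto B+\frac1m\tr B$ on $U\otimes U^*$.

If $m+\dim U\neq0$, this map is invertible and $L\cong sl(V_0\oplus U)$. Otherwise $\dim L=-2$ and the Killing form vanishes on
$\s$, so $t=0$. This contradicts (\ref{dim}).
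\end{proof}

\section{Implications}\label{impl}

\begin{proof}[Proof of Theorem \ref{plane}]
Write $\OO(\lambda)$ for the algebra of Section \ref{cone} built from the parameter $\lambda$. By Proposition \ref{std}, it
suffices to find $\lambda\ne2t$ with $\OO_k(\lambda)\neq0$ for all $k$.

Call $\alpha$ {\sl free} if none of $2t$, $2t-\beta$, $2t-\gamma$ is a positive integer multiple of $\alpha$. If $t\neq0$,
a free parameter suffices, by Corollary \ref{stop}. Note also that if $\OO_2(\lambda)=0$ and $\lambda\neq2t$, then
$\Psi-\lambda$ is onto and can be cancelled from (\ref{V}), because $K(\Psi-\lambda)=(2t-\lambda)K$.

{\it The case $t=0$.} Let $\alpha$ be a parameter of largest absolute value. If $\OO_2(\alpha)=0$, then
$(\Psi-\beta)(\Psi-\gamma)=\beta\gamma K$. Applying $\ell$ gives $-\frac12\beta\gamma=\beta\gamma$, which is false.
So $\OO_2(\alpha)\neq0$. The conditions of Corollary \ref{stop} cannot hold for $k\ge2$, so $\alpha$ suffices.

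{\it The case $t\ne0$, $\omega=0$.} Scale so that $\alpha=-t=-2$ and $\beta+\gamma=4$. If
$\OO_2(\beta)=\OO_2(\gamma)=0$, then $\Psi+t=tK$. So $L$ also satisfies (\ref{V}) with the parameters $(-2,2,2)$, for which $-2$
is free. Otherwise suppose that $\OO_2(\beta)\ne0$. By Corollary \ref{stop}, either $\beta$ suffices or $0<\beta\le3$.
In the second case $\beta,\gamma>0$, and $\alpha$ is free.

{\it The case $t\omega\neq0$.} The bracket is nonzero, so (B) gives $P=0$. There are three lines to consider.
\begin{itemize}
\item The parameters are $(-2,2,t)$. After a change of sign $\mathrm{Re}\,t\ge0$, and then $-2$ is free.
\item The parameters are $(-2,4,t-2)$. If $-2$ is not free, then $t$ is an integer with $t\le1$. Since $t\omega\neq0$, we have
$t\le-1$, and then $4$ is free.
\item The parameters are $(\alpha,\beta,2\alpha+2\beta)$. Put $r=\beta/\alpha$, so $r\neq0,-1$. If $\alpha$ is not free, one of
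$6+6r$, $6+5r$, $4+4r$ is a positive integer. So $r>-1$ is rational with denominator at most $6$. If $\beta$ is not free either,
the same holds for $1/r$. Then $r>0$ and the point is residual.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{path}, $L$ satisfies (\ref{V}), and hence (\ref{dim}). If $\sigma_3=0$, then $c(2t)=0$, so the parameters are
$(0,2t,-t)$ and $\omega=0$. Hence $\sigma_3\neq0$. By Theorem \ref{plane}, it remains to exclude the residual points $(1,b,2+2b)$.

Normalize such a point so that $\alpha=-2$, $\beta=-2b$ and $t=-6-6b$. Then $\dim L\neq0$, and $C_kq_k\neq0$ for $1\le k\le b$.
In a tensor category traces are additive in exact sequences. So Proposition \ref{X} gives
\[
q_k\dim\OO_k=Q_k(2k)\dim\OO_{k+1}\qquad(1\le k\le b).
\]
By induction the left side is nonzero for all these $k$. But $Q_b(2b)=0$, a contradiction.
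\end{proof}

\begin{proof}[Proof of Theorem \ref{chars}]
By (B), the only possible points with $\sigma_3=0$ and $t\omega\ne0$ are $(0,0,1)$ and $(0,1,2)$. So $\sigma_3\neq0$.

Consider the $\C$-linear category of uni-trivalent graphs modulo (AS) and (IHX). Impose three further relations: inserting
$\lambda\in\Lambda$ multiplies a graph by $\chi(\lambda)$, a bubble equals $2t$ times an edge, and a circle equals $-c(2t)/\sigma_3$.
By \cite{Vo}, $F(1)=0$, and $F(0)$ and $F(2)$ are free $\Lambda$-modules of rank one, generated by the theta graph and the bubble.
So evaluating component by component defines a linear function $\varepsilon$ on two-legged graphs of this category, with value $1$
on the edge.

Proposition \ref{path} holds in this category. Both partial traces of $\cc$ vanish, by the value of the circle and
$\cc^\sharp=-\frac12\cc$. We claim that $\varepsilon$ kills every two-legged graph containing $\cc$.

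Remove $\cc$, leaving four loose ends. If a component contains one or two loose ends and no leg, then it is zero or a multiple of an
edge, and the claim holds. Otherwise use $2t\,\cc=E-E^\sharp$ to replace $\cc$ by copies of $E$. If some component joins the two pairs of
legs of such a copy, the graph vanishes by Proposition \ref{path}. If not, each pair lies in a component with exactly one further leg.
Then $\Psi$ acts on that pair by $t$, by (\ref{sum}), and also by $2t$, since $\Psi E=2tE$. So the graph vanishes again, and the claim follows.

We may therefore impose $\cc=0$ without killing the edge. Since $t\neq0$, the bracket survives as well. Theorem \ref{plane} now
shows that $\chi$ is the character of a standard Lie algebra. For $sl(V)$ and $so(V)$ this character depends only on $\dim V$ and on the
scale of the metric, and it is a specialization of the character of $sl$ or $osp$. For the remaining standard algebras see \cite{Vo,PM}.
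\end{proof}

\begin{proof}[Proof of Corollary \ref{exc}]
Theorem \ref{plane} applies at these points, and $\omega\neq0$ there, so the parameters are determined by the algebra. Apart from the five
exceptional Lie algebras, the parameters of a standard algebra with $t\omega\neq0$ satisfy $\alpha+\beta=0$ or $\alpha+2\beta=0$ in some order.
The five exceptional points and $(-2,10,16)$ are distinct, and none of them satisfies either equation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nil}]
By \cite[Th\'eor\`eme 2.1]{PM}, there is a polynomial $p\in\Q[t,\sigma_2,\sigma_3]$ that gives the value on $\lambda$ of each of the eight
characters. Put $\mu=\varphi(\Delta)\lambda-\varphi(\Delta p)$. The characters covered by Theorem \ref{chars} kill $\mu$. Every other character kills
both terms of $\mu$; when it kills $\omega$, use $(\omega q)^2=\omega\cdot\omega q^2$. Since $\Lambda\otimes\C$ has countable dimension, the
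Nullstellensatz holds for it. So $\mu$ is nilpotent.
\end{proof}

\end{document}
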